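\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{multirow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\LPB}{LPB}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\O{\mathcal O}

\begin{document}

\title[Foliations on Fano $4$-folds]{Foliations with trivial canonical bundle on Fano $4$-folds}
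\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the space of codimension one foliations with trivial canonical bundle on every Fano $4$-fold with rank one Picard group and index two, three or four. Apart from logarithmic foliations and pull-backs from smaller dimension, exactly three components occur. Each of them comes from the action of a Borel subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Given a line bundle $N$ on a complex projective manifold $X$, the codimension one foliations with normal bundle $N$ are parametrized by
\[
\Fol(X,N)=\left\{[\omega]\in\P H^0(X,\Omega^1_X\otimes N)\ \big\vert\ \omega\wedge d\omega=0,\ \codim\sing(\omega)\ge2\right\}.
\]
When $\dim X\ge3$ this variety is usually reducible, and one would like to list its components. On $\P^n$ this was done by Jouanolou \cite{J} in degrees zero and one, and by Cerveau and Lins Neto \cite{CLN} in degree two. In degree three, da Costa, Lizarbe and Pereira \cite{CLP} found the components whose general member has no rational first integral.

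The canonical bundle $K\F=KX\otimes N$ of a foliation is trivial when $N=-KX$. Loray, Pereira and Touzet \cite{LPT} listed the components of $\Fol(X,-KX)$ for the Fano $3$-folds with rank one Picard group. In higher dimension, Araujo and Druel \cite{AD} described the foliations with $-K\F=(\dim X-3)H$, $H$ ample. Foliations with normal bundle $\O(2)$ or $\O(3)$ have been studied on complete intersections \cite{ACM,FKLM} and on homogeneous varieties \cite{BFM,BKM}. The purpose of this paper is to carry the classification of \cite{LPT} to dimension four.

\begin{thm}\label{T:main}
Let $X$ be a Fano $4$-fold with $\Pic(X)=\Z$ and index $2$, $3$ or $4$. The irreducible components of $\Fol(X,-KX)$ are those of Table \ref{Table:1}.
\end{thm}

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
{\bf Manifold} & {\bf Irreducible component} & {\bf dimension}\\
\hline
\multirow{7}{*}{Hyperquadric $Q^4$}
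& $\Rat(1,3)$ & $53$\\ \cline{2-3}
& $\Rat(2,2)$ & $36$\\ \cline{2-3}
& $\Log(1,1,2)$ & $30$\\ \cline{2-3}
& $\Log(1,1,1,1)$ & $22$\\ \cline{2-3}
& $\LPB(2)$ & $23$\\ \cline{2-3}
& $\Aff(\P^3)$ & $21$\\ \cline{2-3}
& $\Bor$ & $12$\\
\hline\hline
\multirow{2}{*}{Index three, degree $d\le4$}
& $\Rat(1,2)$ & $6d+6$\\ \cline{2-3}
& $\Log(1,1,1)$ & $3d+7$\\
\hline\hline
\multirow{4}{*}{Index three, degree $5$}
& $\Rat(1,2)$ & $36$\\ \cline{2-3}
& $\Log(1,1,1)$ & $22$\\ \cline{2-3}
& $\Aff(Q^3)$ & $9$\\ \cline{2-3}
& $\Bor$ & $5$\\
\hline\hline
Index two, genus $g$, other than $V_{18}^s$ & $\Rat(1,1)$ & $2g+2$\\
\hline\hline
\multirow{2}{*}{$V_{18}^s$}
& $\Rat(1,1)$ & $22$\\ \cline{2-3}
& $\Bor$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{Foliations with $K\F=0$ on Fano $4$-folds with rank one Picard group and index $2$, $3$ or $4$.}\label{Table:1}
\end{table}

The theorem covers every smooth member of the fifteen families concerned. The labels $\Rat$ and $\Log$ denote the rational and logarithmic components. The component $\LPB(2)$ consists of linear pull-backs of degree two foliations on $\P^2$. The components $\Aff(\P^3)$ and $\Aff(Q^3)$ are obtained by linear pull-back from the components $\Aff$ of \cite{LPT}. Finally, $V_{18}^s$ is the unique $4$-fold of genus $10$ with an action of $GL(2,\C)$, found by Prokhorov and Zaidenberg \cite{PZ}. The rows for weighted complete intersections of index two and three overlap with \cite{ACM,FKLM}; in particular the cubic $4$-fold is treated in \cite{FKLM}. Most of the work here concerns $Q^4$, the quintic del Pezzo $4$-fold, and the genera $8$, $9$, $10$.

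The starting point is the following result, which holds for every index.

\begin{thm}\label{T:rough}
Let $X$ be a Fano $4$-fold with $\Pic(X)=\Z$, and let $\F$ be a codimension one foliation on $X$ with $K\F=0$ and semi-stable tangent sheaf. Then exactly one of the following holds:
\begin{enumerate}
\item $\F$ is defined by a closed rational $1$-form without divisorial zeros;
\item $\F$ has a rational first integral with irreducible general fiber and at least three non-reduced fibers.
\end{enumerate}
\end{thm}

We do not list the components for the two remaining indices. Index five is the problem of degree three foliations on $\P^4$. In index one the manifolds themselves are not classified; there we show that every foliation with $K\F=0$ is of type (2), see Corollary \ref{C:i1}.

\subsection{Borel subgroups}
In \cite{LPT} the components $\Aff$ come from a Borel subgroup of $SL(2,\C)$ acting on a quasi-homogeneous $3$-fold. The components $\Bor$ arise in the same way from groups isogenous to $GL(2,\C)$. Theorem \ref{T:main} amounts to showing that they account for all foliations of type (2) other than the pull-backs.

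Each index requires its own argument. On $Q^4$ we restrict to planes and use Dulac's classification of centers, as in \cite{CLN}, together with unfoldings in the sense of \cite{GM}. On the quintic del Pezzo $4$-fold the lines produce either a transverse projective connection, as in \cite{Hitchin}, or a connection on $T\F$, in the spirit of Ward's correspondence \cite{Ward}. In index two we bound the degrees of the invariant hypersurfaces by means of the divisor swept out by the lines tangent to $\F$.

\subsection{Plan of the paper}
Section \ref{S:basic} fixes notation and collects three lemmas. Theorem \ref{T:rough} is proved in Section \ref{S:rough}. Sections \ref{S:Q}, \ref{S:i3} and \ref{S:i2} treat the indices four, three and two (Theorems \ref{T:Q}, \ref{T:i3} and \ref{T:i2}), and together prove Theorem \ref{T:main}. Section \ref{S:i1} concerns index one.

\section{Basic concepts}\label{S:basic}

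\subsection{Notation}\label{S:notation}
Throughout, $X$ is a Fano $4$-fold whose Picard group is generated by the ample bundle $\O(1)$, and $KX=\O(-i)$. The ring $R=\bigoplus R_j$, $R_j=H^0(X,\O(j))$, is factorial. We call its spectrum the cone over $X$, and the elements of $R_1$ linear forms. The complement in $X$ of a closed subset of codimension at least two is simply connected.

The letter $\F$ denotes a codimension one foliation with $K\F=0$, defined by $\omega\in H^0(X,\Omega^1_X(i))$. Suppose $X\ne\P^4$. By Wahl's theorem \cite{Wahl}, non-zero vector fields on $X$ have no divisorial zeros. If $T\F$ is not semi-stable, its maximal destabilizing subsheaf is a foliation $\G$ \cite[Proposition 2.2]{LPT}. Again by Wahl's theorem $\G$ has codimension two, and $\det N\G=\O(t)$ with $t<i$.

\subsection{Logarithmic foliations}\label{S:log}
We call $\F$ \emph{logarithmic} if it is defined by a closed rational $1$-form without divisorial zeros. Equivalently, $\omega/P$ is closed for some $P\in R_i$. This is a closed condition on $\omega$. Given a partition $i=d_1+\dots+d_k$, let $\Log(d_1,\dots,d_k)$ be the closure in $\Fol(X,-KX)$ of the set of forms
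\[
f_1\cdots f_k\sum\lambda_j\frac{df_j}{f_j},\qquad f_j\in R_{d_j},\quad \sum\lambda_jd_j=0 .
\]
For $k=2$ it is written $\Rat(d_1,d_2)$. The union of these varieties is the set of logarithmic foliations \cite[\S2.5]{LPT}.

If $\F$ is not logarithmic, then every vector field on $X$ preserving $\F$ is tangent to $\F$ \cite[Lemma 4.3]{LPT}.

\subsection{Linear projections}

\begin{lemma}\label{L:proj}
Let $f:X\dashrightarrow\P^q$ be a dominant map given by linear forms $l_0,\dots,l_q$, and let $\G$ be the foliation by its fibers. If $\det N\G=\O(q+1)$ and $\G$ is tangent to $\F$, then $\F$ is the pull-back of a foliation of degree $i-2$ on $\P^q$. In particular $\F$ is logarithmic when $i=3$.
\end{lemma}
\begin{proof}
By hypothesis $dl_0\wedge\dots\wedge dl_q$ has no divisorial zeros on the cone. If $s\in R_j$ is algebraic over $\C[l_0,\dots,l_q]$, then $ds=\sum s_a\,dl_a$, where the $s_a$ lie in $R_{j-1}$ and are again algebraic. By induction on $j$, $s$ is a polynomial in the $l_a$. Hence the general fiber of $f$ is irreducible and $\F=f^*\F'$. Since $f$ is a submersion in codimension one, $N\F'=\O(i)$. Foliations of degree one on $\P^q$ are logarithmic \cite{J}.
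\end{proof}

By a weighted complete intersection we mean a smooth one which avoids the singular locus of the ambient space.

\begin{lemma}\label{L:forms}
If $X$ is a weighted complete intersection, then $H^0(X,\Omega^2_X(t))=0$ for $t\le2$. If moreover $i\in\{3,4\}$, every codimension two foliation $\G$ with $\det N\G=\O(3)$ is given by three linear forms.
\end{lemma}
\begin{proof}
The cone $Y$ is a complete intersection of dimension five with an isolated singularity, so $\Omega^1_Y$ and $\Omega^2_Y$ are reflexive \cite{Greuel}. A section $\sigma$ of $\Omega^2_X(t)$ is therefore the restriction of a polynomial form of weight $t$, and $t\sigma$ is the contraction of $\theta=d\sigma$ with the Euler field. A polynomial $3$-form has weight at least three. This proves the first claim, and shows that $\theta\in\bigwedge^3R_1$ when $t=3$.

Suppose $\sigma$ defines a foliation, so that $\theta_{|Y}$ is decomposable. We must show that $\theta$ is decomposable. This is clear if $Y$ dominates $R_1^*$. By Fujita's classification \cite{Fujita}, the other cases are the quadric, the cubic, and the intersection of two quadrics. The Pl\"ucker relations for $\theta$ are equivalent to the vanishing of $i_u\theta\wedge\theta$ for all $u$. Write this form as the contraction of a volume form with a multivector $p(u)$. Since $\theta\wedge\theta=0$, the tensor $p$ is traceless. For $u\in T_yY$ the form $i_u\theta\wedge\theta$ vanishes on $T_yY$.

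For a hypersurface, $p$ is thus an endomorphism of $\C^6$ preserving all tangent hyperplanes of $Y$. The dual variety is irreducible and non-degenerate, so $p$ is scalar, hence zero.

Now let $Y\subset\C^7$ be defined by $q_1=\sum x_j^2$ and $q_2=\sum\lambda_jx_j^2$, with distinct $\lambda_j$. Here $p(u)$ is a bivector, and the $1$-form
\[
\sum_{l}\sum_{j<k}p^{jk}_l(\lambda_j-\lambda_k)x_jx_k\,dx_l
\]
vanishes on $Y$. It therefore equals $q_1dA_1+q_2dA_2+B_1dq_1+B_2dq_2$ for some linear forms $A_a,B_a$. The absence of terms $x_j^2dx_l$ gives $A_1=A_2=0$, $B_2=\sum b_jx_j$ and $B_1=-\sum\lambda_jb_jx_j$. Thus $p(u)$ is a constant multiple of $u\wedge b$. Being traceless, $p$ is zero.
\end{proof}

\subsection{Transverse vector fields}
For a vector field $v$ without divisorial zeros put $N_v=(TX/\O v)^{**}$. We say that a global section of $N_v$ \emph{lifts} if it is the image of a vector field on $X$. The next lemma plays the role of the division lemma of \cite{LPT}.

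\begin{lemma}\label{L:lift}
If the zero set of $v$ has codimension at least three, every section of $N_v$ lifts. If $v$ has the form $c(x\partial_x+y\partial_y)$, $c\in\C^*$, at the general point of each surface on which it vanishes, then every $v$-invariant section of $N_v$ lifts.
\end{lemma}
\begin{proof}
We have $H^1(X\setminus Z,\O)=0$ whenever $\codim Z\ge3$. So it suffices to lift locally outside codimension three, and the first claim follows. For the second, take local coordinates $x,y,s_1,s_2$ and an invariant section $\xi$. The functions $(x\,dy-y\,dx)(\xi)$, $ds_1(\xi)$ and $ds_2(\xi)$ are holomorphic by Hartogs' theorem. The first is homogeneous of degree two in $(x,y)$, so it lies in the ideal $(x,y)$, and $\xi$ lifts locally.
\end{proof}

\section{Rough structure}\label{S:rough}

\subsection{Special pencils}
Suppose $\F$ is algebraically integrable, and let $\Phi:X\dashrightarrow\P^1$ be a first integral with irreducible general fiber, of degree $m$. Write $d_D$ and $l_D$ for the degree and the multiplicity of a component $D$ of a fiber. Darboux's formula reads
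\begin{equation}\label{E:Darboux}
\sum_D(l_D-1)d_D=2m-i .
\end{equation}
A fiber is \emph{multiple} if the greatest common divisor of its multiplicities exceeds one. By Halphen's theorem, as extended in \cite[Theorem 3.3]{LPT}, there are at most two multiple fibers. If there are two, these greatest common divisors are coprime, since otherwise $\Phi$ would be a power in a suitable coordinate.

We call $\F$ a \emph{special pencil} if $\Phi$ has at least three non-reduced fibers. These notions, and the next lemma, apply equally on $\P^2$.

\begin{lemma}\label{L:special}
An algebraically integrable foliation is logarithmic if and only if it is not a special pencil.
\end{lemma}
\begin{proof}
The closed rational $1$-forms defining it are the forms $\Phi^*\beta$. If $\beta$ has order $n$ at a point, then $\Phi^*\beta$ has order $l_D(n+1)-1$ along a component $D$ of the fiber. So $\Phi^*\beta$ has no divisorial zeros exactly when $\beta$ has no zeros and has a pole below every non-reduced fiber. Such a $\beta$ exists if and only if there are at most two such fibers.
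\end{proof}

As in \cite{LPT}, let $r$ be the sum over all fibers of the number of components minus one. Choose rational functions $u_1,\dots,u_r$ whose divisors are supported on fibers and are independent modulo whole fibers. The poles of $du_j/u_j$ are invariant, so these forms induce morphisms $\eta_j:T\F\to\O$. The following is a variant of \cite[Theorem 3.2]{LPT}.

\begin{lemma}\label{L:sub}
Let $\F$ be a special pencil with $T\F$ semi-stable. Then $r\ge1$, and $(\eta_1,\dots,\eta_r):T\F\to\O^r$ is onto in codimension one. Moreover:
\begin{enumerate}
\item $\G=\ker\eta_1$ is an algebraically integrable foliation of dimension two with $K\G=0$;
\item if $r\ge2$, then $\ker\eta_1\cap\ker\eta_2$ is generated by the vector field $v$ of an algebraic action of $\C$ or $\C^*$, and $(T\F/\O v)^{**}$ has a basis of $v$-invariant sections;
\item if $T\F$ is trivial, then $H^0(X,T\F)$ is the Lie algebra of an algebraic group $T\ltimes U$, where $U$ is unipotent and $T$ is a torus of dimension at least $r$.
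\end{enumerate}
\end{lemma}
\begin{proof}
Halphen's theorem gives $r\ge1$. A closed form vanishing on $T\F$ is pulled back from $\P^1$, so the $\eta_j$ are linearly independent over $\C$. By semi-stability the image of $T\F$ in $\O^r$ has degree zero. In codimension one it is thus a constant subbundle, hence all of $\O^r$.

Items (1) and (2) follow, because the kernels are defined by the first integrals $\Phi,u_1,u_2$ and the forms $du_j/u_j$ are closed. In (3) take the identity component of the group of automorphisms fixing $\Phi$. It multiplies $u_j$ by a character with differential $\eta_j$. Having dimension three and a non-trivial character, it is solvable.
\end{proof}

\subsection{Proof of Theorem \ref{T:rough}}
We use two results on a codimension one foliation $\F'$ on a projective manifold $Z$ of dimension at most three.

First, after blowing up $Z$ the singularities of $\F'$ become simple (Seidenberg; Cano \cite{Cano}). If $K\F'$ is then pseudo-effective, there is a minimal model \cite{McQ,CS,SS}. This is a birational contraction $Z\dashrightarrow Z_0$ onto a klt variety such that the induced foliation $\F_0$ has canonical singularities and $K\F_0$ is nef. On a common resolution $K\F'=K\F_0+E$, where $E$ is effective and contains the contracted divisors.

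Second, suppose $K\F_0\equiv0$. Then, by Druel and Ou \cite[Theorem 1.1]{DO}, either $\F_0$ is algebraically integrable, or $Z_0$ has a quasi-\'etale cover $Y'\times Y$ on which $\F_0$ is pulled back from $Y$. Here $Y$ is an equivariant compactification of a commutative algebraic group $J$, foliated by a Lie subgroup of codimension one.

\smallskip
By Lemma \ref{L:special} we may assume that $\F$ is not algebraically integrable, and we must show that it is logarithmic. Write $\F=f^*\F'$, where $f:X\dashrightarrow Z$ is dominant and no algebraic curve through a very general point of $Z$ is tangent to $\F'$. If $\dim Z=4$, then $\F$ is logarithmic by \cite[Theorem 1.1]{LPT}. So let $\dim Z\le3$. After blowing up $Z$, the singularities of $\F'$ are simple and $f$ maps no divisor into a subset of codimension two. The class $K\F'$ is pseudo-effective by \cite{CP}.

Let $C\subset X$ be a general complete intersection curve of high degree. The map $T\F_{|C}\to f^*T\F'_{|C}$ is generically onto, so semi-stability gives $K\F'\cdot f(C)\le0$. Hence
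\[
K\F_0\cdot f(C)=E\cdot f(C)=0 .
\]
Such curves join two general points, so $K\F_0\equiv0$ by \cite{Bauer}. Since $C$ meets every divisor, $X\dashrightarrow Z_0$ maps no divisor into a subset of codimension two. The quasi-\'etale cover of $Z_0$ therefore pulls back to a quasi-\'etale, hence trivial, cover of $X$. By the choice of $Z$, the factor $Y'$ is a point. We obtain a dominant map $g:X\dashrightarrow Y$ which again maps no divisor into codimension two.

Let $\alpha$ be a $J$-invariant $1$-form defining the foliation on $Y$. It is closed, and $\alpha(\xi)=1$ for some $\xi\in\mathrm{Lie}(J)$. Suppose $g^*\alpha$ vanishes along a divisor. This divisor dominates an invariant divisor $D\subset Y$ which is not a pole of $\alpha$. Then $\xi$ is transverse to $D$, so $D$ meets the open orbit. Its translates make all leaves algebraic, a contradiction. Thus $g^*\alpha$ has no divisorial zeros. \qed

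\section{Foliations on the $4$-dimensional quadric}\label{S:Q}

Let $\LPB(2)$ be the set of linear pull-backs of degree two foliations on $\P^2$. Let $\Aff(\P^3)$ be the closure of the set of foliations with first integral
\begin{equation}\label{E:exc}
\frac{(t^2-yu)^3}{(2t^3-3ytu+y^2s)^2},\qquad y,t,u,s\in R_1 .
\end{equation}
These are the linear pull-backs of the exceptional foliation of degree two on $\P^3$. There is one more example.

\begin{example}\label{E:Q}
Write $Q^4=\{x\cdot y=0\}\subset\P(\C^3\oplus\C^3)$, and put $A=x\cdot x$, $B=y\cdot y$. The group $SO(3,\C)\times\C^*$ acts by $(x,y)\mapsto(\lambda gx,\lambda^{-1}gy)$, with open orbit $\{AB\ne0\}$. At a general point of $\{AB=0\}$ the stabilizer has dimension one and is not the factor $\C^*$. Hence a Borel subgroup acts locally freely in codimension one, and it defines a foliation with trivial tangent sheaf.

If the subgroup fixes the isotropic line $\C\varepsilon$, put $u=\varepsilon\cdot x$, $v=\varepsilon\cdot y$ and $w=\det(\varepsilon,x,y)$. Then
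\[
w^2+u^2B+v^2A=0 ,
\]
and the three terms are fibers of a first integral. By (\ref{E:Darboux}) they are its only non-reduced fibers. If this first integral factored through a cover of $\P^1$, one of the branch points would lie below $u^2B$ or $v^2A$, and the foliation would be a pencil of hyperplane sections. So it is a special pencil. We denote by $\Bor$ the closure of its orbit under $\Aut^0(Q^4)$.
\end{example}

\begin{thm}\label{T:Q}
The irreducible components of $\Fol(Q^4,\O(4))$ are $\Rat(1,3)$, $\Rat(2,2)$, $\Log(1,1,2)$, $\Log(1,1,1,1)$, $\LPB(2)$, $\Aff(\P^3)$ and $\Bor$.
\end{thm}

In the next four statements $\F$ is a special pencil on $Q^4$ with $T\F$ semi-stable, and $\Pi$ is a general plane in either of the two families.

\begin{lemma}\label{L:plane}
The restriction of $\F$ to $\Pi$ has degree two. The general fiber of $\Phi_{|\Pi}$ is irreducible, so this restriction is a special pencil.
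\end{lemma}
\begin{proof}
Identify $Q^4$ with the Grassmannian of lines in $\P^3$, so that $\Omega^1=\mathcal U\otimes\mathcal Q^*$. A plane is tangent to $\F$ at a regular point only if $\omega$ has rank one there, and then only one plane of each family is. If $\omega$ generically has rank two, a dimension count shows that $\omega_{|\Pi}$ has isolated zeros.

Otherwise $\omega=p\otimes q$ with $p\in H^0(\mathcal U(a))$, $q\in H^0(\mathcal Q^*(b))$, $a,b\ge1$ and $a+b=4$. The section $p$ picks a point $p(L)$ on a general line $L\subset\P^3$, and the plane $\Pi_{p(L)}$ of lines through this point is tangent to $\F$ at $L$. If $a=1$, then $p(L)$ is the intersection of $L$ with a fixed plane. So $\F$ contains the fibers of a linear projection to $\P^2$, contrary to semi-stability. By duality $b\ne1$, and hence $a=b=2$.

For general $p_0\in\P^3$, the class of $p$ modulo $p_0$ is a non-zero section of $\O(1)$ on $\Pi_{p_0}$. Thus $p:Q^4\dashrightarrow\P^3$ is dominant, its fibers are lines tangent to $\F$, and $\F=p^*\F'$. For a tangent vector $\varphi\in\mathrm{Hom}(\mathcal U,\mathcal Q)$ we have $\omega(\varphi)=q(\varphi(p))=q(dp(\varphi))$. Hence $L$ is tangent to $\F'$ at $p(L)$, and the fiber over $p_0$ is the whole pencil of lines tangent to $\F'$ at $p_0$. So $\F'$ has degree one, and $p$ sends a line to its tangency point.

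By \cite{J}, $\F'$ is given by a quadratic polynomial on $\C^3$, or is the pull-back of the foliation of a global vector field on $\P^2$. In both cases it is preserved by a vector field not tangent to it. The same then holds for $\F$, contrary to \S\ref{S:log}. This proves the first claim.

Let $\Phi_{|\Pi}=\phi\circ\Phi_\Pi$ be the Stein factorization. Since $\omega_{|\Pi}$ has isolated zeros, $\phi$ is branched only below the non-reduced fibers of $\Phi$. So there are finitely many possibilities for $\phi$. The planes of one family through a point $x$ form an irreducible variety, and so does the general fiber of $\Phi$. Hence the isomorphism class of the pointed cover $(\phi,\Phi_\Pi(x))$ depends only on $\Phi(x)$, which means that $\phi$ is Galois. If $\deg\phi>1$, then $\Phi$ has three multiple fibers, or two with a common factor. Both are impossible.
\end{proof}

\begin{prop}\label{P:tangent}
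If $\Pi$ is tangent to $\F$ at a regular point of $\F$, then $\F\in\Aff(\P^3)$.
\end{prop}
\begin{proof}
We use the theorem of Dulac and Cerveau--Lins Neto (\cite{Dulac}, \cite[Theorems 7 and E$'$]{CLN}). It says that a degree two foliation on $\P^2$ with a Morse center is logarithmic, or has a first integral $z^3/w^2$ with $\deg z=2$ and $\deg w=3$. The tangency may be degenerate, so we first deform it.

Let $\mathcal H=\F_{|\Pi}$. On a ball $U_0\subset\Pi$ around the tangency point, $\Phi=\phi(f)$, where $f$ is holomorphic with an isolated critical point. Complete $U_0$ to a Stein covering $\{U_j\}$ whose overlaps contain no singular point of $\mathcal H$. Over $\C[\tau]/(\tau^n)$, equip $U_0$ with the function $\phi(f+\tau l)$, where $l$ is a general linear function, and equip the other $U_j$ with $\Phi$. On the overlaps $f$ is a submersion, so these local models are isomorphic there. Their infinitesimal automorphisms are the sections of $T\mathcal H=\O_\Pi(-1)$. The obstruction to gluing them to the next order lies in $H^2(\Pi,T\mathcal H)=0$.

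As $\P^2$ is rigid, we obtain a deformation of the pencil over $\C[[\tau]]$. The generic pencil still has an irreducible general member, and defines a foliation of degree two. It has non-reduced fibers over the same points of $\P^1$ as $\Phi$, and it has a Morse center. Being special, it has a first integral $z^3/w^2$. Formula (\ref{E:Darboux}) gives $m\ge4$, so $m=6$.

Specializing, we find that one fiber of $\Phi_{|\Pi}$ is a cube and another is a square. The same holds for $\Phi$. By (\ref{E:Darboux}) the third non-reduced fiber contains a double hyperplane section. So in $R$ we have
\[
z^3-w^2=y^2x,\qquad y\in R_1,\ z\in R_2,\ w\in R_3 .
\]
The ring $R/(y)$ is normal, so $z=t^2-yu$ and $w=t^3+yv$ with $t,u\in R_1$. Reducing the relation modulo $y^2$ gives $2v+3tu=ys$ with $s\in R_1$. Thus $\Phi$ has the form (\ref{E:exc}).
\end{proof}

\begin{prop}\label{P:notangent}
If, in both families, $\Pi$ is not tangent to $\F$ at any regular point, then $T\F$ is trivial.
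\end{prop}
\begin{proof}
We claim that $T\F_{|\Pi}\to N_\Pi$ is onto. It suffices to check this at a point $p$ where $\Pi$ meets a surface $S\subset\sing(\F)$. The intersection is transverse and $p$ is general in $S$. Choose local coordinates with $S=\{x=y=0\}$ and $\Pi=\{s_1=s_2=0\}$, such that $x,y$ restrict to affine coordinates on $\Pi$.

Suppose that $\omega$ has non-zero linear part at $p$. If $d\omega(p)\ne0$, then $\F$ is a product along $S$ by Kupka's theorem. Otherwise, by Loray's preparation theorem \cite{Loray}, $\F$ is defined in suitable coordinates $(z,w)\in\C^3\times\C$ by $df_0+w\,df_1+w\,dw$, where $f_0,f_1$ are functions of a single function $f(z)$. The function $f$ is constant on the hypersurface $S$ of $\{w=0\}$. At a general point of $S$ it is therefore a power of a coordinate, up to an additive constant. Again $\F$ is a product along $S$, and the claim holds.

Suppose now that the linear part vanishes. Then $\omega_{|\Pi}=\omega_2+q\,(x\,dy-y\,dx)$, where $q$ and the coefficients of $\omega_2$ are quadratic forms. The cubic $A=\omega_2(x\partial_x+y\partial_y)$ is non-zero, because $\omega_{|\Pi}$ has isolated zeros. We can write
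\[
\frac{\omega_2}{A}=\frac{dG}{G},\qquad \frac{\omega_{|\Pi}}{AG}=-d\Big(\frac1G+g\Big),
\]
with $G$ and $g$ multivalued and homogeneous of degrees one and zero. Since the leaves are algebraic, $G=\prod l_j^{\rho_j}$, where the $l_j$ are the distinct linear factors of $A$, $\rho_j\in\mathbb Q$ and $\sum\rho_j=1$. The monodromy of $1/G+g$ is a finite group of affine maps, so we may choose $g$ with $Gg$ rational. If $k$ is the least common denominator of the $\rho_j$, then $(1/G+g)^k$ is a rational first integral with irreducible general fiber.

A non-reduced fiber of this function contains one of the invariant lines $l_j=0$, or else it lies over $0$ and $k>1$. A line with $\rho_j\notin\Z$ lies over $0$ or $\infty$. A line with $\rho_j\ge0$ lies over $\infty$. There are three non-reduced fibers by Lemma \ref{L:plane}. Hence either one exponent is a negative integer and two are not integers, or two exponents are negative integers.

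In both cases $A$ is reduced and no $\rho_j$ vanishes, so the coefficients of $\omega_2$ are coprime. The ideal generated by the coefficients of $\omega_{|\Pi}$ therefore contains $(x,y)^3$. In both cases, also, $A/G$ is not a polynomial. Let $c_2$ be the quadratic part of $c=\omega(\partial_{s_j})_{|\Pi}$. The lowest order term of the integrability condition is $c_2\,d\omega_2+\omega_2\wedge dc_2=0$. It says that $c_2$ is a constant multiple of $A/G$, so $c_2=0$. Thus $c\in(x,y)^3$, and the claim follows.

We have $c_1(N_\Pi)=c_2(N_\Pi)=1$. So the kernel of $T\F_{|\Pi}\to N_\Pi$ is $\O(-1)$, and $c_2(T\F)\cdot\Pi=0$. Adding over the two families gives $c_2(T\F)\cdot\O(1)^2=0$. A semi-stable reflexive sheaf with these Chern numbers is an extension of unitary flat bundles \cite[Theorem 2]{Simpson}. On $Q^4$ it is therefore trivial.
\end{proof}

\begin{prop}\label{P:Qtrivial}
If $T\F$ is trivial, then $\F$ belongs to $\Aff(\P^3)$ or to $\Bor$.
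\end{prop}
\begin{proof}
Suppose first that $\F$ is tangent to a decomposable element $e\wedge e'$ of $\mathfrak{so}(6,\C)=\bigwedge^2\C^6$. This vector field generates the fibers of the projection $Q^4\dashrightarrow\P^3$ from the line $\langle e,e'\rangle$. By Lemma \ref{L:proj}, $\F$ is the pull-back of a degree two foliation on $\P^3$. That foliation is neither logarithmic nor a linear pull-back, so it lies in the exceptional component \cite{CLN}. Thus $\F\in\Aff(\P^3)$.

Under $\mathfrak{sl}(4,\C)\simeq\mathfrak{so}(6,\C)$, non-zero matrices of square zero become decomposable. Let $T\ltimes U$ be the group of Lemma \ref{L:sub}. We may thus assume that $\mathfrak u=\mathrm{Lie}(U)$ contains no such matrix.

Suppose $\dim U=2$. Then $\mathfrak u$ is abelian, and we may take it strictly upper triangular. Pick a non-zero $n\in\mathfrak u$ with $n_{23}=0$. As $n^2\ne0$, one of $n_{12},n_{34}$ is non-zero, and commutativity forces the entry $(2,3)$ to vanish on all of $\mathfrak u$. The square of an element of $\mathfrak u$ then has only the entry $(1,4)$. This entry is a quadratic form on a plane, so it has a non-trivial zero, a contradiction.

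If $U$ is trivial, then $T$ is a maximal torus. Writing $Q^4=\{\sum x_jy_j=0\}$, the first integral is $x_1y_1/x_2y_2$, which is not special.

So $\mathfrak u=\C n$ and $\dim T=2$. The normalizer of a regular nilpotent line has rank one, so $n$ has Jordan type $(3,1)$. Then $T$ is a maximal torus of the normalizer of $\C n$, and the group is unique up to conjugation. It is the group of Example \ref{E:Q}.
\end{proof}

\subsection*{Proof of Theorem \ref{T:Q}}
If $T\F$ is not semi-stable, then $\F\in\LPB(2)$ by \S\ref{S:notation} and Lemmas \ref{L:forms} and \ref{L:proj}. Conversely the members of $\LPB(2)$ are unstable, and they form a closed set. Theorem \ref{T:rough} and the three propositions now show that the seven irreducible varieties cover $\Fol(Q^4,\O(4))$.

The four logarithmic ones are distinct components \cite{GL,Calvo}. The general members of the other three are not logarithmic. We have $\dim\LPB(2)=9+14$. The proof of Proposition \ref{P:tangent} recovers the span of $y,t,u,s$ from $\Phi$, so $\dim\Aff(\P^3)=8+13$. By \S\ref{S:log}, $\dim\Bor=15-3$.

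For a general member of $\Aff(\P^3)$, the sheaf $T\F$ is an extension of $\O^2$ by $\O$ in codimension one. It is thus semi-stable, and $\F\notin\LPB(2)$. Every member of $\LPB(2)\cup\Aff(\P^3)$ is tangent to a decomposable element of $\mathfrak{so}(6,\C)$, this being a closed condition. In Example \ref{E:Q}, all non-zero tangent elements have rank at least four. So $\Bor$ is a component as well. \qed

\section{Foliations on Fano $4$-folds of index three}\label{S:i3}

By \cite{Fujita}, a Fano $4$-fold of index three with $\Pic(X)=\Z$ has degree $d\le5$. It satisfies $\dim R_1=d+3$ and $\dim R_2=5d+6$. For $d\le4$ it is a weighted complete intersection. For $d=5$ it is the smooth section $W$ of $\Gr(2,5)$ by a $\P^7$.

\begin{thm}\label{T:i3}
If $d\le4$, the irreducible components of $\Fol(X,\O(3))$ are $\Rat(1,2)$ and $\Log(1,1,1)$. On $W$ there are exactly two more, namely the varieties $\Aff(Q^3)$ and $\Bor$ of Example \ref{E:W}.
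\end{thm}

\subsection{The quintic del Pezzo $4$-fold}\label{S:W}
We recall the description of $W$ given in \cite[\S2]{PZ}. Let $V=\Sym^3\C^2$, with the usual coordinates $a_0,\dots,a_3$ and the $SL(2,\C)$-invariant symplectic form $\sigma$. Then $W$ is the closure of the image of $V$ under the map to $\P^7$ given by $1$, the $a_j$, and the three coefficients of the Hessian. The complement of $V$ is an irreducible hyperplane section $\{e=0\}$. It contains the plane $\Xi=\P(\Sym^2\C^2)$. It is the union of planes indexed by the points of $\P^1$, each meeting $\Xi$ in a line. The vector fields on $W$ are the affine vector fields on $V$ with linear part in $\mathfrak{gl}(2,\C)$.

The lines of $W$ meeting $V$ are the lines $\ell=\{x+t\alpha^3\}$, $\alpha\in\C^2$. If $\alpha,\beta$ is a basis of $\C^2$, then
\begin{equation}\label{E:sections}
H^0(\ell,TW_{|\ell})=V\oplus\langle t\alpha^3,\ t\alpha^2\beta,\ t^2\alpha^3\rangle .
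\end{equation}
So $TW_{|\ell}=\O(2)\oplus\O(1)\oplus\O^2$, and its ample part $P_\ell$ has fiber $\langle\alpha^3,\alpha^2\beta\rangle$. On two such sections $\sigma$ has degree at most two in $t$. Hence $\sigma\in H^0(W,\Omega^2_W(2))$.

\begin{example}\label{E:W}
Let $h\in R_1$ be the Hessian coefficient with $eh=a_0a_2-a_1^2$. The fibers of $(e:a_0:a_1:a_2:h):W\dashrightarrow Q^3$ are the orbits of $\partial/\partial a_3$, the translation by a cube. This map is a submersion in codimension one, because the vector field has no divisorial zeros and both manifolds have index three. So the foliations with $K\F=0$ tangent to $\partial/\partial a_3$ are the pull-backs of those on $Q^3$. Pull back the $8$-dimensional component $\Aff$ of \cite[Theorem 5.2]{LPT} and let the cube vary. This gives a $9$-dimensional variety $\Aff(Q^3)$.

The group $GL(2,\C)$ has an open orbit in $V$. Let $J,\Delta\in R_2$ be given on $V$ by $a_0^2a_3-3a_0a_1a_2+2a_1^3$ and by the discriminant. The classical syzygy reads
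\[
J^2+4eh^3=a_0^2\Delta .
\]
The three terms are fibers of a first integral for the orbits of a Borel subgroup. On $V$ this first integral is (\ref{E:exc}) up to sign, so there is no other non-reduced fiber. By (\ref{E:Darboux}) the normal bundle is $\O(3)$. As in Example \ref{E:Q}, we obtain a special pencil with trivial tangent sheaf. The closure $\Bor$ of its orbit has dimension $8-3$.
\end{example}

\begin{lemma}\label{L:split}
Let $\G$ be a two-dimensional foliation on $W$ with $\deg T\G\ge0$. Then $K\G=0$, and $TW_{|\ell}=P_\ell\oplus T\G_{|\ell}$ for a general line $\ell$. In particular $T\F$ is always semi-stable.
\end{lemma}
\begin{proof}
No line in $\P^3$ meets all the tangents of a twisted cubic. So $T\G_{|\ell}$ injects into $TW_{|\ell}/P_\ell=\O^2$. Comparing degrees, this injection is an isomorphism.
\end{proof}

\begin{lemma}\label{L:liftW}
Let $v\ne0$ be a vector field on $W$ which is not the translation by a cube, and let $\xi$ be a section of $N_v$.
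\begin{enumerate}
\item If the linear part of $v$ is not scalar, then $\xi$ lifts.
\item If $v$ is a translation and $[v,\xi]=0$, then $\xi$ lifts.
\item If $v$ is a homothety and $[v,\xi]\in\C\xi$, then either $\xi$ lifts, or the plane spanned by $v$ and $\xi$ at a general point contains a non-zero cube.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) the zeros of $v$ form at most a line in $V$ and a finite set in $\Xi$. The remaining zeros lie in finitely many of the planes at infinity. They fill none of them, since each meets $\Xi$ in a line. So Lemma \ref{L:lift} applies.

In the other cases we use that, along a line avoiding the zeros of $v$, the section $\xi$ is congruent modulo $v$ to an element of (\ref{E:sections}). In particular,
\begin{equation}\label{E:const}
\text{if $\sigma(v,\alpha^2\gamma)=0$ along $x+t\alpha^3$, then $\sigma(\xi,\alpha^2\gamma)$ is constant along it.}
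\end{equation}

In case (2), $\xi$ is a polynomial vector field on $V/\C v=\C^3$. The cubes project to the cone over a nodal or cuspidal cubic. By (\ref{E:const}), the Jacobian matrix of $\xi$ at every point is a linear vector field tangent to this cone. Such a matrix is scalar in the nodal case. In the cuspidal case it is diagonal with entries $a,a+b,a+3b$. Thus each component of $\xi$ depends on one variable, and the linear relations among their derivatives make the Jacobian constant. So $\xi$ is affine, with linear part induced by $\mathfrak{gl}(2,\C)$, and it lifts.

In case (3) we may assume that $v$ is the Euler field and that $\xi$ is represented by a homogeneous vector field of degree $j$. If $j=0$ it lifts. If $j=1$, then by (\ref{E:const}) it is tangent to the cone of cubes, so it lies in $\mathfrak{gl}(2,\C)$. Let $j\ge2$. On the plane $\{s\alpha^3+t\beta^3\}$ the function $\sigma(\xi,\alpha^2\beta)$ is independent of $s$ and at most linear in $t$, by (\ref{E:sections}). So it vanishes, and likewise $\sigma(\xi,\alpha\beta^2)$ vanishes. Hence $v$ and $\xi$ are tangent to this plane. Such planes cover a dense subset of $V$.
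\end{proof}

\subsection{A connection on the tangent sheaf}

\begin{prop}\label{P:W}
A special pencil $\F$ on $W$ is tangent to the translation by a cube, or has trivial tangent sheaf.
\end{prop}
\begin{proof}
Assume that $\F$ is not tangent to the translation by a cube. Let $\eta=\eta_1$ and $\G=\ker\eta$ be as in Lemma \ref{L:sub}. Let $f:W\dashrightarrow Z$ be a map to a surface which defines $\G$ and has irreducible general fiber. By Lemma \ref{L:proj}, $\G$ is not given by three linear forms.

\smallskip
\emph{Step 1. At a general point, $\G$ is tangent to no line of $W$ or to two of them.}
There are at most two such lines, as a twisted cubic has no trisecants. By Lemma \ref{L:split} a general line is nowhere tangent to $\G$. So if such lines exist, they form a three-dimensional family and are contained in leaves.

Suppose there is exactly one through a general point. A line of $\Gr(2,5)$ is a pencil with a vertex in $\P^4$, and a general point of $\P^4$ is the vertex of exactly one line of $W$. The lines through a general point $L\in W$ correspond to the points of the line $L\subset\P^4$. Our family thus corresponds to a hypersurface meeting $L$ once, transversely by generic smoothness. This hypersurface is a hyperplane, and our lines are the fibers of the linear projection $W\dashrightarrow\P^3$ which intersects $L$ with it.

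The foliation by these lines has determinant of the normal bundle $\O(4)$ or $\O(3)$. The first case is excluded by Lemma \ref{L:proj}. In the second, the foliation is generated by an affine vector field with values in the cone of cubes and without divisorial zeros. This is the translation by a cube, contrary to our assumption.

\smallskip
By Lemma \ref{L:split}, the curves $f(\ell)$ depend on $h^0(\O_\ell(1))=2$ parameters. Let $\Gamma_z$ be the smooth complete curve parametrizing those through a general point $z=f(x)$. It is irreducible because the fibers of $f$ are. If $\Gamma\subset\P(T_xW)$ is the twisted cubic of lines through $x$, we have maps
\[
\Gamma\longrightarrow\Gamma_z\longrightarrow\P(T_zZ).
\]
Their composition is the projection from $\P(T_x\G)$. By Step 1 it has degree three or one.

\smallskip
\emph{Step 2. The map $\Gamma_z\to\P(T_zZ)$ is not an isomorphism.}
Suppose it is. In local coordinates on $Z$ put $c(t)=f(x+t\alpha^3)$. Then $\dot c\wedge\ddot c=\kappa(\dot c)$ at $t=0$, where $\kappa$ is a rational function on $T_zZ$, homogeneous of degree three. It has no pole in the direction of a line transverse to $\G$.

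Let $\ell$ be a line through $x$ contained in a leaf. Its deformations inside leaves form a hyperplane in $H^0(\ell,N_\ell)$, on which $df$ is constant along $\ell$. This hyperplane meets $H^0(\O_\ell(1))$ non-trivially. So $df$ maps the summand $\O(1)$ of $N_\ell$ into a fixed line $\C j\subset T_zZ$. The nearby lines through $x$ therefore have images $z+\varepsilon g(t)j+O(\varepsilon^2)$, whence $\dot c\wedge\ddot c=O(\varepsilon^3)$. On the other hand $\dot c(0)$ has order exactly one in $\varepsilon$, because $\P(T_x\G)$ meets $\Gamma$ at two distinct points. So $\kappa$ has no poles at all, and is a cubic form.

The curves $f(\ell)$ are thus the geodesics of a projective connection. This connection is holomorphic on the local leaf space of $\G$ at a general point of any divisor of $W$. Indeed, the general lines through such a point project to curves with varying directions, by Lemma \ref{L:split}, and four directions determine $\kappa$. The obstruction to flatness is the Liouville tensor, a section of $N^*\G\otimes\det N^*\G\subset\Omega^1_W(-3)$, so it vanishes.

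We obtain a developing map to $\P^2$, defined outside codimension two. It is a submersion defining $\G$. It pulls $\O(3)$ back to $\det N\G=\O(3)$, so it is given by three linear forms. This is a contradiction.

\smallskip
Consequently $T_x\G$ contains no non-zero cube, and $\Gamma\to\Gamma_z$ is an isomorphism.

\smallskip
\emph{Step 3. Construction of a connection.}
On a general line, $T\F$ is an extension of $\O$ by $T\G_{|\ell}=\O^2$, hence trivial. We claim that there is a rational connection $\nabla$ on $T\F$ for which the global sections of $T\F_{|\ell}$ are parallel, for all general $\ell$.

The map $df$ identifies the cone of cubes in $T_xW$ with the cone over $\Gamma_z$ formed by the tangent vectors of the curves $f(\ell)$. This identifies the cones at the points of a leaf of $\G$. Let $\xi$ be the rational vector field on $Z$ with $\xi(\Phi)=0$ and $\xi(u_1)=u_1$. Deforming $\ell$ by a section $\zeta$ of $T\F_{|\ell}$ moves $f(\ell)$ by the constant multiple $\eta(\zeta)\xi$. So the local flow of $\xi$ preserves the family of curves $f(\ell)$.

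Near a general point, the cones at all points of a plaque of $\F$ are thus identified. These identifications are linear, because $\Gamma$ is linearly normal. The local vector fields which are constant for them form a free module $\mathcal A$ of rank four over the first integrals of $\F$, and they preserve $\F$. Hence
\[
\nabla_a\zeta=[a,\zeta],\qquad a\in\mathcal A,\ \zeta\in T\F,
\]
defines a local connection. The deformations of a parametrized line $\ell$ along $\F$ are the orbits of an element of $\mathcal A$. So the sections of $T\F_{|\ell}$ are parallel.

Four cubes span $V$, so this property determines $\nabla$ and extends it to a rational connection. For the same reason $\nabla$ is holomorphic on the complement $V^\circ\subset V$ of a subset of codimension two. Global sections of $T\F$, the subsheaf $T\G$, and the form $\eta$ are parallel, since they are so along general lines. Conversely, a parallel section over $V^\circ$ extends across $\{e=0\}$, since it does so along general lines. This applies equally to the parallel subsheaves and quotients of $T\F$ considered below, and to its endomorphisms. As $V^\circ$ is simply connected, any of these sheaves is trivial once its curvature vanishes.

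\smallskip
\emph{Step 4. The curvature is $\sigma\otimes\varphi$, where $\varphi$ is a global endomorphism of $T\F$.}
Near the point at infinity of a general line $\ell$, the directions of the nearby lines form a holomorphic one-parameter family of vector fields $a_\theta$. Each $\nabla_{a_\theta}$ is holomorphic, hence so is the derivative in the direction $\partial a_\theta/\partial\theta$. These two directions span the ample part of $TW$ along the corresponding line.

Consider the surface swept out by the lines close to $\ell$ through a general point of $\ell$. Its tangent planes are these ample parts. So $\nabla$ pulls back to a holomorphic connection on $\P^1\times(\text{disc})$. In a frame which is parallel along the lines it reads $d+A\,d\theta$. The matrix $A$ is holomorphic, so it depends on $\theta$ only, and the curvature is zero.

Thus the curvature of $\nabla$ kills the bivectors $\alpha^3\wedge\alpha^2\beta$, which span the kernel of $\sigma$ in $\bigwedge^2V$. It therefore equals $\sigma\otimes\varphi$. The Bianchi identity $\sigma\wedge\nabla\varphi=0$ gives $\nabla\varphi=0$, so $\varphi$ extends to $W$.

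\smallskip
\emph{Step 5. The endomorphism $\varphi$ vanishes.}
It takes values in $T\G$, and its restriction to $T\G$ is traceless because $\det T\G=\O$. Suppose this restriction is non-zero. Then one of its eigenspaces is a rank one subsheaf of degree zero, so $T\G$ has a section $v$. The generator of $(T\G/\O v)^{**}=\O$ is an eigenvector of $[v,\cdot]$, with eigenvalue zero if $v$ is a translation. It lifts by Lemma \ref{L:liftW}. Then $T\G$ has a parallel basis, a contradiction. So $\varphi$ vanishes on $T\G$, the sheaf $T\G$ is trivial, and $\varphi=\eta\otimes v$ with $v\in H^0(W,T\G)$.

Suppose $v\neq0$, and complete it to a basis $v,w$ of $H^0(W,T\G)$. These vector fields preserve $\nabla$ and $\eta$, hence also $\sigma\otimes v$. So $v$ is not a homothety, and $[w,v]=\lambda v$ for some $\lambda\in\C$. The sheaf $(T\F/\O v)^{**}$ is flat, so it has a basis $w,\xi'$ of global sections. The section $\xi'$ does not lift, since $\varphi\ne0$. By Lemma \ref{L:liftW}, $v$ is a translation and $[v,\xi']\ne0$.

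On $\langle w,\xi'\rangle$ the operators $[v,\cdot]$ and $[w,\cdot]$ both kill $w$ and take values in $\C w$. So they commute, which forces $\lambda=0$. Then $w$ preserves $v$ and $\sigma$. Its linear part thus lies in $\mathfrak{sl}(2,\C)$ and kills $v$, which is not a cube. Hence $w$ is a translation, and $\G$ is given by three linear forms. This is a contradiction.

Therefore $\nabla$ is flat and $T\F$ is trivial.
\end{proof}

\subsection*{Proof of Theorem \ref{T:i3}}
The general member of $\Log(1,1,1)$ is not algebraically integrable, and $\Rat(1,2)$ has larger dimension. So neither contains the other. Let $d\le4$. By Lemma \ref{L:forms}, $T\F$ is semi-stable. A special pencil would be logarithmic by Lemmas \ref{L:sub}, \ref{L:forms} and \ref{L:proj}, which is absurd. Theorem \ref{T:rough} concludes this case.

Now let $\F$ be a foliation on $W$ which is not logarithmic. It is a special pencil by Lemma \ref{L:split} and Theorem \ref{T:rough}. If it is tangent to the translation by a cube, it lies in $\Aff(Q^3)$ by \cite[Theorem 5.2]{LPT}. Otherwise, by Proposition \ref{P:W}, it is induced by a group $T\ltimes U$ as in Lemma \ref{L:sub}, with $\dim T\in\{1,2\}$.

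If $\dim U=2$, then $U$ is abelian and contains a translation. This translation is not a cube, so it commutes with no vector field having non-zero nilpotent linear part. Thus $U$ consists of translations, and $\F$ is logarithmic by Lemma \ref{L:proj}, a contradiction.

So $T$ is a maximal torus of $GL(2,\C)$ and $U$ is a root subgroup. If $U$ is a group of translations, we may assume it is generated by $\partial/\partial a_2$. Then $a_1^3/a_0^2a_3$ is a first integral, and $\F$ is again logarithmic. Hence $T\ltimes U$ is a Borel subgroup and $\F\in\Bor$.

Finally, the foliation of a Borel subgroup is tangent to no translation, so $\Bor\not\subset\Aff(Q^3)$. \qed

\section{Foliations on Fano $4$-folds of index two}\label{S:i2}

Let $X$ have index two and degree $2g-2$. By \cite{Mukai,Mella} we have $2\le g\le10$ and $\dim R_1=g+3$. For $g\le5$, $X$ is a weighted complete intersection. For $g=6$ it is a quadric section of a smooth hyperplane section of $\Gr(2,5)$, or a double cover of $W$ branched along a quadric section. For $g=7,8,9,10$ it is a linear section of a homogeneous variety $\Sigma$. This is, respectively, the spinor $10$-fold, $\Gr(2,6)$, the Lagrangian Grassmannian $LG(3,6)$, and the adjoint variety of $G_2$. Automorphisms of $X$ extend to $\Sigma$ \cite{Mukai,DM}.

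For $g=10$ we need the following results of \cite{PZ,PZ2}. The section $X$ is cut out by an element $h\in\mathfrak g_2$ whose semi-simple part is killed by no long root, and $\Aut^0(X)$ is the connected centralizer of $h$. This group is a two-dimensional torus, or $\C\times\C^*$, or $GL(2,\C)$. The last case occurs for a unique $4$-fold $V_{18}^s$, on which the group has an open orbit.

\begin{thm}\label{T:i2}
Let $X$ be a Fano $4$-fold of index two with $\Pic(X)=\Z$. A codimension one foliation with $K\F=0$ on $X$ is a pencil of hyperplane sections, unless $X=V_{18}^s$ and $\F$ is induced by a Borel subgroup of $GL(2,\C)$. The latter foliations form a second irreducible component $\Bor$, of dimension one.
\end{thm}

\subsection{Genus at most seven}

\begin{lemma}\label{L:g7}
If $g\le7$, no non-zero section of $\Omega^2_X(t)$, $t\le2$, is locally decomposable.
\end{lemma}
\begin{proof}
We may take $t=2$, and $g\in\{6,7\}$ by Lemma \ref{L:forms}. For a smooth divisor $Y'\subset Y$ of degree $e$ there are exact sequences
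\begin{gather*}
0\to\Omega^p_Y(\log Y')(j-e)\to\Omega^p_Y(j)\to\Omega^p_{Y'}(j)\to0,\\
0\to\Omega^p_Y(j)\to\Omega^p_Y(\log Y')(j)\to\Omega^{p-1}_{Y'}(j)\to0 .
\end{gather*}
Put $a(Y)=h^1(\Omega^1_Y(1))$, $b(Y)=h^1(\Omega^2_Y(1))$ and $c(Y)=h^0(\Omega^2_Y(2))$. By Bott's theorem all three vanish on $\Gr(2,5)$ and on the spinor $10$-fold. Let $Y$ be a smooth linear section of one of these, with $\dim Y\ge5$. The two sequences and the Lefschetz theorems give, for $e=1$,
\[
a(Y')\le a(Y),\qquad b(Y')\le b(Y)+h^{2,2}(Y)-1,\qquad c(Y')\le c(Y)+b(Y)+a(Y').
\]
For $e=2$ they give $c(Y')\le c(Y)$.

The spinor $10$-fold has $h^{2,2}=1$, so $c(X)=0$ when $g=7$. A smooth hyperplane section of $\Gr(2,5)$ has $a=c=0$ and $b\le1$. So its quadric sections have $c=0$, and $H^0(W,\Omega^2_W(2))$ is spanned by the form $\sigma$ of \S\ref{S:W}. In particular $H^0(W,\Omega^2_W(1))=0$.

If $X$ is the double cover of $W$ branched along $B$, then
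\[
H^0(X,\Omega^2_X(2))=\C\sigma\oplus H^0(W,\Omega^2_W(\log B)(1)).
\]
The second summand vanishes, since $H^0(B,\Omega^1_B(1))=0$ for a prime Fano $3$-fold of genus six \cite[Proposition 1.1]{JR}. The form $\sigma$ has rank four.
\end{proof}

\subsection{Pencils with $r=1$}
From now on $g\ge8$. The lines of $\Sigma$ through a point form a variety of degree $k$ whose dimension is the codimension $c$ of $X$. This variety lies in the projectivized fiber of an irreducible homogeneous bundle $E$ of slope $\mu$. The bundle $E$ is $T\Sigma$ for $g=8,9$, and the contact distribution for $g=10$.
\[
\begin{array}{c|c|c|c|c}
g&\text{lines through a point}&c&k&\mu\\ \hline
8&\P^1\times\P^3&4&4&3/4\\
9&\text{Veronese surface}&2&4&2/3\\
10&\text{twisted cubic}&1&3&1/2
\end{array}
\]
So $k$ lines pass through a general point of $X$, each with trivial normal bundle. None of them is tangent to a codimension one foliation. Otherwise it would be contracted by the quotient map of the algebraic part of that foliation while avoiding its indeterminacy locus, which is impossible as $\Pic(X)=\Z$. Hence every such foliation has normal bundle at least $\O(2)$, and $\Fol(X,\O(2))$ is projective. Moreover $\F$ is everywhere transverse to a general line $\ell$. Thus $T\F_{|\ell}$ is trivial and $T\F$ is semi-stable.

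\begin{lemma}\label{L:ineq}
Let $\F$ be algebraically integrable, and put $w_D=l_Dd_D/m$ for each component $D$ of a fiber. Then $kw_D\in\Z$, and
\[
\sum_Dd_D(1-w_D)\le\frac94 .
\]
\end{lemma}
\begin{proof}
The Chow form of the variety of lines through a point has degree $k$ in each of $c+1$ elements of $E^*$. Evaluate it on $\omega$ and on the differentials of the $c$ linear equations of $X$. The result is a non-zero section $\Theta$ of $\O(a)$, where
\[
a=k\big(c+2-(c+1)\mu\big).
\]
This gives $a=9,8,6$ for $g=8,9,10$, so $a/k\le9/4$. Let $v_1,\dots,v_k$ be unit tangent vectors of the lines through a general point. Then $|\Theta|$ is locally bounded by a constant times $\prod|\omega(v_j)|$.

Let $D=\{f=0\}$, and write $\Phi=F_0/F_1$ with $f$ dividing $F_0$. On the family of pointed lines consider the function
\[
\rho=\frac{d\log(f^m/F_1^{d_D})(v)}{d\log\Phi(v)},
\]
where $v$ is tangent to the line. For general $\ell$, the cover $\Phi_{|\ell}$ is branched only below the non-reduced fibers. So the isomorphism class of $(\Phi_{|\ell},\ell\cap D)$ is constant on each component of the family of lines, and $\rho$ is there an algebraic function of $\Phi$.

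On $\ell$, the function $\rho$ equals $m/l_D$ at the points of $D$, and vanishes at the other points of $\Phi^{-1}(0)$. So, as $\Phi\to0$, a proportion $w_D$ of its branches tend to $m/l_D$ and the others tend to $0$. The field $\C(\Phi)$ is algebraically closed in $\C(X)$. Hence the lines of each component through a general point are equally distributed among the branches. Thus $\rho\to0$ for exactly $k(1-w_D)$ of the lines through a point tending to a general point of $D$.

For these lines $df(v)/f$ is bounded, since otherwise $\rho$ would accumulate at $m/l_D$. So $\omega(v)=O(f)$. Therefore $\Theta$ vanishes along $D$ to order at least $k(1-w_D)$.
\end{proof}

\begin{lemma}\label{L:r1}
If $\F$ is a special pencil with $r=1$, then $g=10$ and the non-reduced fibers are the terms of a relation
\begin{equation}\label{E:oct}
z^3+w^2+xy^4=0
\end{equation}
between irreducible elements $y\in R_1$, $x,z\in R_2$, $w\in R_3$. Moreover $x$ is invariant under $\Aut^0(X)$.
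\end{lemma}
\begin{proof}
By Halphen's theorem there are two irreducible fibers with coprime multiplicities $p,q>1$, and one fiber $l_1D_1+l_2D_2$ with $l_1,l_2$ coprime. All other fibers are reduced. By (\ref{E:Darboux}),
\[
d_1+d_2=2+m\Big(1-\frac1p-\frac1q\Big),\qquad pq\mid m .
\]
By Lemma \ref{L:ineq} we may assume that $l_1d_1=m/n$ and $l_2d_2=(n-1)m/n$ for a divisor $n>1$ of $k$. The same lemma gives $(n-1)d_1+d_2\le4,6,9$ for $n=2,3,4$ respectively.

If $\{p,q\}\ne\{2,3\}$, then $(m,d_1+d_2)$ is $(10,5)$, $(14,7)$ or $(12,7)$. The first two force $n=2$ and violate the bound. The third forces $n=4$ and $d_2=6$, which does not divide $9$. So $m=6(d_1+d_2-2)$. The bound and the divisibility conditions leave the following values of $(m;d_1,d_2)$:
\[
\begin{array}{ll}
n=2:&(12;1,3),\ (12;2,2),\ (12;3,1);\\
n=3:&(6;1,2),\ (6;2,1),\ (12;2,2),\ (18;1,4);\\
n=4:&(12;1,3).
\end{array}
\]
Only $(6;2,1)$ gives coprime $l_1,l_2$. So $k=3$, $g=10$, and (\ref{E:oct}) holds.

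For $D=\{x=0\}$ the function $\rho$ has three branches. The two which tend to zero both come from the single point $\ell\cap\{y=0\}$, so they are exchanged around $\Phi=0$. Since $l_D=1$, the triple cover of $X$ by pointed lines is branched along $D$. The three lines through a point are the roots of the binary cubic $dh\in E^*(1)$. Its discriminant is an $\Aut^0(X)$-invariant section of $\O(4-4\mu)=\O(2)$. It vanishes on $D$, so it is a multiple of $x$.
\end{proof}

\subsection{Pencils with $r\ge2$}

\begin{lemma}\label{L:zeros}
If $g=10$, the zero set of a non-zero vector field on $X$ has dimension at most one.
\end{lemma}
\begin{proof}
By the Jordan decomposition we may assume that the vector field $v$ is semi-simple or nilpotent. In the first case its zero set in $\Sigma$ is a union of flag varieties of a group of semi-simple rank at most one.

In the second case $v$ is a short root vector. For the grading of $\mathfrak g_2$ attached to $v$, its centralizer is $\mathfrak s\oplus\C v\oplus\mathfrak n$, in degrees $0,2,3$. Here $\mathfrak s$ is a long root $\mathfrak{sl}(2,\C)$ containing the semi-simple part of $h$, and $\dim\mathfrak n=2$. The long root vectors in the centralizer are the non-zero elements of $\mathfrak n$ and the elements $\exp(\mathfrak n)\cdot e$, with $e\in\mathfrak s$ non-zero and nilpotent. So the zero set of $v$ in $\Sigma$ is an irreducible surface containing a conic which spans $\P(\mathfrak s)$. As $h$ is not orthogonal to $\mathfrak s$, this surface is not contained in $X$.
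\end{proof}

\begin{prop}\label{P:r2}
If $\F$ is a special pencil with $r\ge2$, then $X=V_{18}^s$ and $\F$ is induced by a Borel subgroup.
\end{prop}
\begin{proof}
Let $v$ be the vector field of Lemma \ref{L:sub}. It is semi-simple or nilpotent. Whenever Lemma \ref{L:lift} applies to $v$, the sheaf $T\F$ is trivial. Then $\Aut^0(X)$ contains a solvable group of dimension three with a torus of dimension at least two. For $g=10$ this proves the proposition, by Lemma \ref{L:zeros}. It remains to exclude $g=8$ and $g=9$. Let $L$ be the space of linear equations of $X$ in $\Sigma$.

\smallskip
\emph{Genus $8$.} Here $L$ is a four-dimensional space of skew forms on $\C^6$. The Pfaffian cubic surface in $\P(L)$ is smooth, because the kernel of a singular point would contain a plane giving a singular point of $X$. So any vector field on $X$ acts trivially on $\P(L)$, and is represented by an endomorphism which kills $L$.

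Suppose this endomorphism is nilpotent, and let $n$ be its last non-zero power. The image and the kernel of $n$ are orthogonal for all forms in $L$. If $n$ has rank at most two, the Pfaffian is reducible. If $n$ has rank three, the Pfaffian is the determinant of a symmetric $3\times3$ matrix. Both contradict smoothness.

If the endomorphism is semi-simple, the Pfaffian factors according to the pairs of opposite eigenvalues. So there are just two eigenspaces $A$ and $B$, both of dimension three. It follows that $\dim\Aut(X)\le1$. It also follows that $v$ vanishes on the planes $\Gr(2,A)$ and $\Gr(2,B)$, with equal normal weights along each. Its other zeros have weights proportional to $(1,1,-1,-1)$ and are isolated. So Lemma \ref{L:lift} applies, and we reach a contradiction.

\smallskip
\emph{Genus $9$.} Here $L$ is a pencil in $\C^{14}$. The dual variety of $LG(3,6)$ is a quartic $\{\Delta=0\}$, whose complement is a single orbit. Its singular points are hyperplane sections with non-isolated singularities \cite{IR}. Since $X$ is smooth, $\Delta_{|L}$ has four distinct roots. So every vector field on $X$ kills $L$.

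A general member of $L$ determines a splitting $\C^6=A\oplus A^*$. It does not vanish at the point $A\in\Sigma$, and its stabilizer has Lie algebra $\mathfrak{sl}(A)$. In the decomposition $\C^{14}=\C\oplus\C\oplus\Sym^2A\oplus\Sym^2A^*$ we have
\[
\Delta(x,y,P,Q)=(xy-\tr PQ)^2+4x\det Q+4y\det P-4\tr(P^\sharp Q^\sharp),
\]
where $\sharp$ denotes the adjugate.

Let $v\in\mathfrak{sl}(A)$ kill $P$ and $Q$. If $v$ is invertible and semi-simple, then $P=Q=0$. If $v$ is nilpotent of rank one, the last three terms of $\Delta$ vanish. In both cases $\Delta_{|L}$ would be a square. In particular $\Aut(X)$ contains no two-dimensional torus, and our $v$ is proportional to $\mathrm{diag}(1,0,-1)$ or is regular nilpotent.

In the first case the $v$-invariant Lagrangian subspaces form two lines and a copy of $\P^1\times\P^1$. In the second, the cyclic ones form an irreducible surface, and the others contain $\ker v$ and form a line. In both cases the surface contains the point $A$, which is not in $X$. So Lemma \ref{L:lift} applies, and we again reach a contradiction.
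\end{proof}

\subsection*{Proof of Theorem \ref{T:i2}}
The logarithmic foliations form $\Rat(1,1)$, the Grassmannian of pencils in $R_1$. For $g\le7$, Lemma \ref{L:g7} shows that $T\F$ is semi-stable and, with Lemma \ref{L:sub}, that there is no special pencil. So Theorem \ref{T:rough} settles this case. For $g\ge8$, by Theorem \ref{T:rough}, Lemma \ref{L:r1} and Proposition \ref{P:r2}, it remains to examine the Borel subgroups and to exclude (\ref{E:oct}).

\smallskip
Let $X=V_{18}^s$. The representation $R_1=\mathfrak g_2/\C h$ of $GL(2,\C)$ is the sum of $\Sym^2\C^2$, two opposite characters, and two copies of $\Sym^3\C^2$ with opposite central characters. A Borel subgroup has orbits of dimension three, so it defines a non-zero integrable section of $\Omega^1_X(2)$. This section has no divisorial zeros, since no foliation has smaller normal bundle. The foliation is not a pencil of hyperplane sections, because $R_1$ is multiplicity free. The Borel subgroups thus give a complete curve in $\Fol(X,\O(2))$ disjoint from $\Rat(1,1)$.

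The complement of the open orbit is the zero set of a section of $\bigwedge^4TX=\O(2)$. It is therefore the union of the two invariant hyperplane sections. So there is no invariant irreducible $x\in R_2$, and (\ref{E:oct}) does not occur on $V_{18}^s$.

\smallskip
Suppose (\ref{E:oct}) occurs on another $X$ of genus $10$. Then $G=\Aut^0(X)$ is commutative of dimension two. By Borel's fixed point theorem, the closure of the orbit of $\F$ contains a $G$-invariant foliation. It leaves $\{x=0\}$ invariant, so it is not a pencil of hyperplane sections. It is therefore again of type (\ref{E:oct}), and we may assume that $\F$ is $G$-invariant.

By \S\ref{S:log}, $\mathrm{Lie}(G)$ is tangent to $\F$. So some non-zero $v\in\mathrm{Lie}(G)$ is tangent to $\G=\ker\eta_1$. By Lemmas \ref{L:zeros} and \ref{L:lift}, $T\G$ is trivial, and $\G$ is the foliation by $G$-orbits. Since $x$ is invariant, so are $y,z,w$. Let $A\subset R^G$ be the ring generated by these four elements. It is the hypersurface ring (\ref{E:oct}). It is factorial, because $y$ is prime in $A$ and $A[y^{-1}]$ is factorial.

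We claim that $R^G=A$. Let $\xi$ be the generator of $(T\F/T\G)^{**}$ with $\eta_1(\xi)=1$. For $s\in R^G_j$ put $\delta(s)=y^j\xi(s/y^j)$. This defines a derivation of $R^G$ which preserves degrees and has $x,y,z,w$ as eigenvectors. Its nilpotent part is a derivation vanishing on $A$. As $R^G$ is algebraic over $A$, this nilpotent part is zero. An eigenvector of $\delta$ defines an $\F$-invariant divisor, so it is a product of components of fibers and lies in $A$. This proves the claim.

There are eigenvectors $p_j^\pm\in R_1$, $j=1,2,3$, of $G$ with non-zero weights $\pm\gamma_j$ such that $\gamma_1+\gamma_2+\gamma_3=0$. If $G$ is a torus, take the six long root vectors. If $G=\C\times\C^*$, take the four long root vectors commuting with the unipotent factor, whose weights are $\pm2$ and $\pm1$, and put $(\gamma_j)=(2,-1,-1)$. Then
\[
(p_1^+p_2^+p_3^+)(p_1^-p_2^-p_3^-)=(p_1^+p_1^-)(p_2^+p_2^-)(p_3^+p_3^-)
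\]
is an identity in $A$. The three factors on the right are irreducible in $A$, since $A_1=\C y$. They have degree two, while the factors on the left have degree three. This contradicts unique factorization. \qed

\section{Foliations on Fano $4$-folds of index one}\label{S:i1}

\begin{cor}\label{C:i1}
Let $X$ be a Fano $4$-fold of index one with $\Pic(X)=\Z$. Every codimension one foliation with $K\F=0$ on $X$ is a special pencil. It contains the symplectic foliation of a holomorphic Poisson structure of rank two with algebraic leaves. In particular there is no such foliation if $X$ is a weighted complete intersection.
\end{cor}
\begin{proof}
Since $H^0(X,\Omega^2_X(t))=0$ for $t\le0$, the sheaf $T\F$ is semi-stable by \S\ref{S:notation}. No foliation is logarithmic when $i=1$, because a closed rational $1$-form cannot have a single simple pole as its polar divisor. So $\F$ is a special pencil by Theorem \ref{T:rough}. The foliation $\G$ of Lemma \ref{L:sub} is given by a section of $\bigwedge^2TX=\Omega^2_X(1)$, which is the Poisson structure. The last claim follows from Lemma \ref{L:forms}.
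\end{proof}

We do not know whether some $4$-fold of index one carries such a foliation, as the Mukai--Umemura $3$-fold does in dimension three.

\end{document}
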